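\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The $\exists\forall$-theory of power series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anscombe, Dittmann and Fehm \cite{ADF} axiomatize the existential theory of $F((t))$ in positive characteristic, assuming a weak consequence (R4) of resolution of singularities.
Under the same hypothesis we show that the Ax--Kochen--Ershov axioms prove every $\exists\forall$-sentence that holds in $F((t))$. By an example of Kuhlmann, this fails for $\forall\exists$-sentences.
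We deduce a transfer principle for $\forall\exists$-theories of power series fields, the $\forall\exists$-equivalence of henselization and completion, and a structure theorem for $\exists\forall$-definable sets.
For formulas with at most four quantifiers in the inner block, no hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Definitions of henselian valuation rings, such as the existential ones in \cite{AK} and \cite{Fehm}, belong to a larger project, which is to understand the theory of the power series field $F((t))$ in the language $\LL$ of rings, or in its expansion $\LL(t)$ by a constant for $t$.
In characteristic zero this is achieved by the theorem of Ax--Kochen and Ershov.
In positive characteristic one does not know whether the theory of $F$ determines that of $F((t))$, whether the henselization $F(t)^h$ is an elementary substructure of $F((t))$, or whether $\mathbb{F}_q((t))$ is decidable.

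Most of what is known concerns existential formulas.
By Greenberg \cite{Greenberg}, $F(t)^h$ is existentially closed in $F((t))$.
Anscombe and Fehm \cite{AF16} determine the existential theory without the constant $t$.
With this constant, the existential theory of $\mathbb{F}_q((t))$ is decidable if resolution of singularities holds \cite{DS}. In \cite{ADF} it is axiomatized under the following weaker hypothesis:
\begin{enumerate}
\item[(R4)] Every large field $F$ is existentially closed in every extension that carries a valuation which is trivial on $F$ and has residue field $F$.
\end{enumerate}
Here $F$ is {\em large} if it is existentially closed in $F((t))$.
Further existential results under (R4) are obtained in \cite{Dittmann}, and fragments of the $\forall\exists$-theory with restricted universal quantifiers are studied in \cite{AF24}.

This note treats the next quantifier level in full, with any number of quantifiers in both blocks and with arbitrary residue fields.
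The main result is the following axiomatization (Theorem~\ref{thm:main}):

\begin{Theorem}\label{thm:intro1}
Assume {\rm (R4)}. Let $F$ be a field, and let $E$ be an equicharacteristic henselian valued field with an element $t$ of smallest positive value.
If the residue field of $E$ satisfies the $\exists\forall$-theory of $F$, then $E$ satisfies the $\exists\forall$-$\LL(t)$-theory of $F((t))$.
\end{Theorem}

The analogous statement for $\forall\exists$-sentences is false \cite{Kuhlmann}.
Nevertheless, the first two questions above have a positive answer at the $\forall\exists$-level (Theorem~\ref{thm:completion}, Corollary~\ref{cor:AKE} and Corollary~\ref{cor:re}):

\begin{Theorem}\label{thm:intro2}
Assume {\rm (R4)}, and let $F$ and $F'$ be fields.
\begin{enumerate}
\item[a)] A $\forall\exists$-sentence with parameters from $F(t)^h$ holds in $F(t)^h$ if and only if it holds in $F((t))$.
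\item[b)] The fields $F((t))$ and $F'((t))$ have the same $\forall\exists$-$\LL(t)$-theory if and only if $F$ and $F'$ have the same $\forall\exists$-theory.
\item[c)] The $\exists\forall$-$\LL(t)$-theory of $\mathbb{F}_q((t))$ is recursively enumerable.
\end{enumerate}
\end{Theorem}

For example, by a), a morphism of varieties over $F(t)$ that is surjective on $F(t)^h$-points is surjective on $F((t))$-points.
The method also describes definable sets.
It is known that an infinite field $F$ is not existentially definable in $F((t))$, see \cite{Fehm10, Anscombe}, and we extend this by one block of quantifiers (Corollary~\ref{cor:subfields}):

\begin{Theorem}\label{thm:intro3}
Assume {\rm (R4)}. Every infinite $\exists\forall$-definable subset of $F((t))$ contains an infinite existentially definable subset.
No infinite subset of $F(t)^h$, such as $F[t]$ or $\{t^n:n\in\mathbb{N}\}$, is $\exists\forall$-definable in $F((t))$, even with parameters.
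\end{Theorem}

We do not prove (R4), and we do not obtain decidability.
The results are unconditional for $\LL$-formulas (with parameters) that have at most four quantifiers in the inner block, see Remark~\ref{rem:four}.
In general the hypothesis cannot be weakened, because Theorem~\ref{thm:intro1}, with constants from the residue field, is equivalent to it, see Proposition~\ref{prop:necessary}.

\section{Lifting and specializing solutions}

\noindent
For a valued field $(E,w)$ we write $\OO_w$, $\mm_w$, $Ew$ and $wE$ for the valuation ring, the maximal ideal, the residue field and the value group, and $\bar{a}$ for the residue class of $a\in\OO_w$.
A subfield $C\subseteq\OO_w$ is mapped isomorphically onto its image $\bar{C}\subseteq Ew$.
Formulas are $\LL$-formulas, and $K\preceq_\exists L$ means that $K$ is existentially closed in $L$.
We use that large fields form an elementary class which contains every field with a non-trivial henselian valuation \cite{Pop}.

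The two lemmas of this section are the tools of \cite{ADF}. We include proofs in the form that we need.

\begin{Lemma}\label{lem:section}
Let $(E,w)$ be henselian, and let $C\subseteq\OO_w$ be a subfield such that $Ew/\bar{C}$ is separable.
Then there exist an elementary extension $(E',w')$ of $(E,w)$ and a field $C\subseteq C'\subseteq\OO_{w'}$ with $\bar{C}'=E'w'$.
\end{Lemma}

\begin{proof}
Let $D\subseteq Ew$ be a finitely generated extension of $\bar{C}$. Write $D=\bar{C}(u,z)$, where $u$ is a separating transcendence basis and $z$ is separable algebraic over $\bar{C}(u)$.
Any lift of $u$ generates over $C$ a subfield of $\OO_w$ with image $\bar{C}(u)$, and $z$ lifts by Hensel's lemma.
Thus the residue map has a section over $D$ that extends $\bar{C}\rightarrow C$.
By compactness there are an elementary extension $(E_1,w_1)$ and a field $C\subseteq C_1\subseteq\OO_{w_1}$ with $\bar{C}_1=Ew$.
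The extension $E_1w_1/Ew$ is elementary, hence separable, so the construction can be repeated with $(E_1,w_1)$ and $C_1$.
The unions $E'$ and $C'$ of the resulting chains are as required.
\end{proof}

\begin{Lemma}\label{lem:specialize}
Assume {\rm (R4)}.
Let $(E,w)$ be henselian with large residue field, and let $C\subseteq\OO_w$ be a subfield such that $Ew/\bar{C}$ is separable.
For every existential formula $\varphi$ and every tuple $c$ from $C$,
$$
 E\models\varphi(c)\quad\Longleftrightarrow\quad Ew\models\varphi(\bar{c}).
$$
\end{Lemma}

\begin{proof}
Choose $E'$ and $C'$ as in Lemma~\ref{lem:section}.
The residue map identifies $C'$ with the elementary extension $E'w'$ of $Ew$.
Hence $C'$ is large, and $C'\models\varphi(c)$ if and only if $Ew\models\varphi(\bar{c})$.
By (R4), $C'\models\varphi(c)$ if and only if $E'\models\varphi(c)$, and the latter is equivalent to $E\models\varphi(c)$.
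\end{proof}

\begin{Remark}\label{rem:four}
This is the only place where (R4) enters, and it is needed only for the extension of $C'$ generated by the witnesses for $\varphi(c)$.
If $\varphi$ has at most four quantifiers, then this extension is purely transcendental or has transcendence degree at most three.
In the first case the infinite field $C'$ is existentially closed in it.
In the second case (R4) follows from the theorem of Cossart and Piltant \cite{CP}, see \cite[Section 2]{ADF} and \cite[Section 7]{AF26}.
When we treat a formula $\exists x\,\neg\varphi$ below, with $\varphi$ existential, Lemma~\ref{lem:specialize} is applied only to $\varphi$ itself.
So all results about such a formula, or about its negation, are unconditional if $\varphi$ has at most four quantifiers.
\end{Remark}

\section{Complements of existentially definable sets}

\noindent
Let $(K,v)$ be a non-trivially valued henselian field.
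If ${\rm char}(K)=p>0$, we consider the following condition, which we regard as empty in characteristic zero:
\begin{enumerate}
\item[(S)] If $a_1,\dots,a_n\in K$ are linearly independent over $K^p$, then there exists $\gamma\in vK$ such that $v(\sum_i a_ix_i^p)\leq\gamma$ for all $x_1,\dots,x_n\in K$ with $\min_iv(x_i)=0$.
\end{enumerate}
For each $n$ this is a first-order statement, so (S) passes to elementary extensions.

\begin{Lemma}\label{lem:S}
If $(K,v)$ is complete of rank one, or defectless, then it satisfies {\rm (S)}.
\end{Lemma}

\begin{proof}
Let $K'=K(a_1^{1/p},\dots,a_n^{1/p})$, and consider the injective $K$-linear map $\lambda\colon K^n\rightarrow K'$ given by $\lambda(x)=\sum_ia_i^{1/p}x_i$.
We have to bound $v(\lambda(x))-\min_iv(x_i)$ from above.
In the first case this is possible since all norms on $K^n$ are equivalent.
In the second case $K'/K$ has a basis $e_1,\dots,e_r$ with $v(\sum_jy_je_j)=\min_jv(y_je_j)$ for all $y\in K^r$.
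Each $x_i$ is a fixed linear combination of the coordinates of $\lambda(x)$ in this basis, which gives the bound.
\end{proof}

For an elementary extension $(K^*,v)$ of $(K,v)$, let $w$ be the coarsening of $v$ with
$$
 \mm_w=\{x\in K^*: v(x)>\gamma\mbox{ for all }\gamma\in vK\}.
$$
Thus $w$ is trivial on $K$. We call the elements of $\mm_w$ {\em infinitesimal}.
The key point of this note is that an embedding which is infinitesimally close to an elementary one creates no new solutions.

\begin{Proposition}\label{prop:close}
Assume {\rm (R4)}, and suppose that $(K,v)$ satisfies {\rm (S)}.
Let $\iota\colon K\rightarrow K^*$ be a field embedding such that $\iota(a)-a$ is infinitesimal for every $a\in K$.
Then $\iota(K)\preceq_\exists K^*$.
\end{Proposition}

\begin{proof}
The valuation $w$ is henselian, and $v$ induces a non-trivial henselian valuation on $K^*w$. So $K^*w$ is large.

We claim that $K^*w/\bar{K}$ is separable.
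Otherwise there are $a_1,\dots,a_n\in K$, linearly independent over $K^p$, and $x_1,\dots,x_n\in\OO_w$, not all in $\mm_w$, with $\sum_ia_ix_i^p\in\mm_w$.
An $x_j$ of smallest $v$-value is a unit of $\OO_w$, and after dividing by it we have $\min_iv(x_i)=0$.
But the bound $\gamma\in vK$ from (S) is also valid in $K^*$, so $\sum_ia_ix_i^p$ is not infinitesimal. This proves the claim.

Now $K$ and $\iota(K)$ are two subfields of $\OO_w$ with the same image $\bar{K}$, and we apply Lemma~\ref{lem:specialize} to both of them.
For an existential formula $\varphi$ and a tuple $a$ from $K$ this gives
$$
 K^*\models\varphi(\iota(a))\quad\Longleftrightarrow\quad K^*w\models\varphi(\bar{a})\quad\Longleftrightarrow\quad K^*\models\varphi(a).
$$
The last statement is equivalent to $K\models\varphi(a)$, hence to $\iota(K)\models\varphi(\iota(a))$.
\end{proof}

By compactness it follows that the {\em non-existence} of a solution is always certified by finitely many equations and a ball.
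For a subfield $K_0\subseteq K$ and $b\in K^N$, the {\em locus} of $b$ over $K_0$ is the affine $K_0$-variety defined by all polynomials over $K_0$ that vanish at $b$.

\begin{Theorem}\label{thm:local}
Assume {\rm (R4)}, and suppose that $(K,v)$ satisfies {\rm (S)}.
Let $\varphi(x)$ be an existential formula with parameters from a subfield $K_0\subseteq K$, and let $a\in K^n$ with $K\models\neg\varphi(a)$.
Then there exist a tuple $b=(a,c)\in K^N$ and $\gamma\in vK$ with the following property:
If $b'=(a',c')\in K^N$ lies on the locus of $b$ over $K_0$ and $v(b_i'-b_i)>\gamma$ for all $i$, then $K\models\neg\varphi(a')$.
\end{Theorem}

\begin{proof}
Take a variable $x_d$ for each $d\in K$, and consider the conditions
\begin{enumerate}
\item[(i)] $f(x_{d_1},\dots,x_{d_r})=0$, whenever $f\in K_0[X_1,\dots,X_r]$ and $f(d_1,\dots,d_r)=0$,
\item[(ii)] $v(x_d-d)>\gamma$, for all $d\in K$ and $\gamma\in vK$,
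\item[(iii)] $\varphi(x_{a_1},\dots,x_{a_n})$.
\end{enumerate}
If no $b$ and $\gamma$ have the stated property, then any finitely many of these conditions can be satisfied in $K$.
So all of them are satisfied in some elementary extension $(K^*,v)$, say by the elements $\iota(d)$.
By (i), $\iota\colon K\rightarrow K^*$ is a field embedding that fixes $K_0$, and by (ii), Proposition~\ref{prop:close} applies to it.
Since $K^*\models\varphi(\iota(a))$ by (iii), we get $K\models\varphi(a)$, a contradiction.
\end{proof}

To compare a field with its completion we recall the following form of Greenberg's theorem \cite{Greenberg}.

\begin{Lemma}\label{lem:dense}
Let $K_0$ be a henselian valued field of rank one whose completion $K$ is separable over $K_0$.
Then every $b\in K^N$ is a limit of $K_0$-rational points of its locus over $K_0$.
In particular, $K_0\preceq_\exists K$.
\end{Lemma}

\begin{proof}
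Write $K_0(b)=K_0(u,z)$, where $u$ is a separating transcendence basis and $z$ has separable minimal polynomial $P(u,Z)$ over $K_0(u)$.
For a suitable non-zero $g\in K_0[u]$, the polynomial $P$ has coefficients in $K_0[u,g^{-1}]$, and the ring $R=K_0[u,g^{-1},z]\cong K_0[u,g^{-1}][Z]/(P)$ contains the entries of $b$.
If $u'$ is a tuple from $K_0$ close to $u$, then $P(u',Z)$ has a simple zero $z'\in K$ close to $z$.
A henselian field is separably algebraically closed in its completion, so $z'\in K_0$.
The $K_0$-homomorphism $R\rightarrow K_0$ with $(u,z)\mapsto(u',z')$ maps $b$ to a point of its locus, and this point tends to $b$ as $u'$ tends to $u$.
The last assertion follows since inequations are open conditions.
\end{proof}

\begin{Theorem}\label{thm:completion}
Assume {\rm (R4)}.
Let $K_0$ be a henselian valued field of rank one whose completion $K$ is separable over $K_0$.
Then $K_0$ and $K$ satisfy the same $\forall\exists$-sentences with parameters from $K_0$.
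\end{Theorem}

\begin{proof}
Let $\varphi(x)$ be existential with parameters from $K_0$.
If $K_0\models\neg\varphi(a)$ for some $a$, then $K\models\neg\varphi(a)$ since $K_0\preceq_\exists K$.
Conversely, let $K\models\neg\varphi(a)$.
By Lemma~\ref{lem:S} we can choose $b$ and $\gamma$ as in Theorem~\ref{thm:local}, and Lemma~\ref{lem:dense} provides a point $b'=(a',c')$ as in that theorem with entries in $K_0$.
Then $K\models\neg\varphi(a')$, and therefore $K_0\models\neg\varphi(a')$.
\end{proof}

Since $F((t))/F(t)$ is separable and $F(t)^h/F(t)$ is separable algebraic, Lemma~\ref{lem:dense} and Theorem~\ref{thm:completion} apply to $F(t)^h\subseteq F((t))$ for every field $F$.

\section{Axiomatizing the $\exists\forall$-theory}

\noindent
By Theorem~\ref{thm:completion}, an $\exists\forall$-sentence that holds in $F((t))$ has a witness in $F(t)^h$.
It remains to move this witness to other fields.
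A {\em uniformizer} of a valued field is an element of smallest positive value. The value group need not be $\mathbb{Z}$.

\begin{Lemma}\label{lem:constants}
If $F\preceq_\exists F'$, then $F(t)^h\preceq_\exists F'(t)^h$.
\end{Lemma}

\begin{proof}
Embed $F'$ over $F$ into an ultrapower $F^{\mathcal{U}}\subseteq(F(t)^h)^{\mathcal{U}}$.
The valuation of $(F(t)^h)^{\mathcal{U}}$ is trivial on $F'$ and positive at $t$, so it restricts to the $t$-adic valuation on $F'(t)$.
By the universal property of the henselization, $F'(t)^h$ embeds into $(F(t)^h)^{\mathcal{U}}$ over $F(t)^h$.
\end{proof}

The next lemma is in essence the main result of \cite{ADF}.

\begin{Lemma}\label{lem:ADF}
Assume {\rm (R4)}.
Let $(E,v)$ be henselian with uniformizer $t$, and let $F'\subseteq\OO_v$ be a subfield with $\bar{F}'=Ev$.
Then $F'(t)^h\preceq_\exists E$.
\end{Lemma}

\begin{proof}
Let $w$ be the coarsening of $v$ with $\OO_w=\OO_v[t^{-1}]$. It is henselian, and trivial on the subfield $F'(t)^h$ of $E$.
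The valuation induced by $v$ on $Ew$ is henselian, with value group $\mathbb{Z}$, uniformizer $t$ and coefficient field $F'$.
Hence $Ew$ is large, and its completion is $F'((t))$. We thus have
$$
 F'(t)^h\subseteq Ew\subseteq F'((t)).
$$
So $Ew/F'(t)^h$ is separable, and $F'(t)^h\preceq_\exists Ew$ by Lemma~\ref{lem:dense}.
By Lemma~\ref{lem:specialize}, every existential sentence over $F'(t)^h$ that holds in $E$ holds in $Ew$, and the claim follows.
\end{proof}

We prove Theorem~\ref{thm:intro1} with additional constants from a subfield $C$ of $F$. The version in the introduction is the case where $C$ is the prime field.

\begin{Theorem}\label{thm:main}
Assume {\rm (R4)}. Let $F/C$ be a separable field extension, and let $(E,v)$ be a henselian valued field with uniformizer $t$ and $C\subseteq\OO_v$.
If $Ev$ satisfies the $\exists\forall$-$\LL(C)$-theory of $F$, then $E$ satisfies the $\exists\forall$-$\LL(C,t)$-theory of $F((t))$.
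\end{Theorem}

\begin{proof}
Let $\Delta$ be the set of universal $\LL(F)$-sentences that hold in $F$.
If we take a finite conjunction from $\Delta$ and quantify existentially over the constants outside $C$, we obtain an $\exists\forall$-$\LL(C)$-sentence that holds in $F$, hence in $Ev$.
By compactness we may therefore replace $(E,v)$ by an elementary extension and assume that $F\preceq_\exists Ev$, over $C$.
In particular $Ev/F$ is separable, and so is $Ev/C$.
By Lemma~\ref{lem:section}, after a further elementary extension there is a field $C\subseteq F'\subseteq\OO_v$ with $\bar{F}'=Ev$.
Identifying $F'$ with $Ev$ we get $C\subseteq F\preceq_\exists F'$.
Lemma~\ref{lem:constants} and Lemma~\ref{lem:ADF} now give
$$
 F(t)^h\preceq_\exists F'(t)^h\preceq_\exists E.
$$

Let $\varphi(x)$ be an existential $\LL(C,t)$-formula with $F((t))\models\exists x\,\neg\varphi(x)$.
By Theorem~\ref{thm:completion} there is a tuple $a$ from $F(t)^h$ with $F(t)^h\models\neg\varphi(a)$.
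As $F(t)^h\preceq_\exists E$, also $E\models\neg\varphi(a)$.
\end{proof}

\begin{Remark}\label{rem:valued}
One may add predicates for the valuation ring and its maximal ideal.
Indeed, in a henselian field with uniformizer $t$, the method of Julia Robinson gives
$$
 x\in\OO_v\iff\exists y\,(y^2+y=tx^2),\qquad x\in\mm_v\iff\exists y\,(t(y^2+y)=x^2).
$$
Moreover, $x\notin\OO_v$ if and only if $x$ has an inverse in $\mm_v$, and $x\notin\mm_v$ if and only if $x$ has an inverse in $\OO_v$.
So both predicates have existential as well as universal definitions, and every $\exists\forall$-formula involving them is equivalent to an $\exists\forall$-$\LL(t)$-formula, uniformly in all such fields.
\end{Remark}

\begin{Corollary}\label{cor:AKE}
Assume {\rm (R4)}.
The fields $F((t))$ and $F'((t))$ have the same $\forall\exists$-$\LL(t)$-theory if and only if $F$ and $F'$ have the same $\forall\exists$-theory.
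\end{Corollary}

\begin{proof}
Two structures have the same $\forall\exists$-theory if and only if each of them satisfies the $\exists\forall$-theory of the other.
If this holds for $F$ and $F'$, then two applications of Theorem~\ref{thm:main} show that it holds for $F((t))$ and $F'((t))$.
Conversely, an $\exists\forall$-sentence about the residue field is expressed by restricting its quantifiers to $\OO_v$ and replacing each equation $f=0$ by $f\in\mm_v$.
By Remark~\ref{rem:valued}, the result is equivalent to an $\exists\forall$-$\LL(t)$-sentence.
\end{proof}

\begin{Corollary}\label{cor:re}
Assume {\rm (R4)}.
If the $\exists\forall$-theory of $F$ is recursively enumerable, for example if $F$ is finite, then so is the $\exists\forall$-$\LL(t)$-theory of $F((t))$.
\end{Corollary}

\begin{proof}
Let $T$ be the theory of equicharacteristic henselian valued fields with uniformizer $t$ whose residue field satisfies the $\exists\forall$-theory of $F$.
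It has a recursively enumerable set of axioms, and $F((t))$ is a model.
By Theorem~\ref{thm:main}, an $\exists\forall$-$\LL(t)$-sentence holds in $F((t))$ if and only if it is a consequence of $T$.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} marks the limit of these axioms. The $\forall\exists$-sentence
$$
 (\forall x)(\exists x_0,\dots,x_{p-1})\bigl(x-(x_0^p-x_0+tx_1^p+\dots+t^{p-1}x_{p-1}^p)\in\OO_v\bigr)
$$
holds in $\mathbb{F}_p((t))$.
Kuhlmann \cite{Kuhlmann} constructs a henselian defectless field of characteristic $p$ in which it fails, although $t$ is a uniformizer, the residue field is $\mathbb{F}_p$ and the value group is a $\mathbb{Z}$-group.
So, unlike its existential counterpart, Corollary~\ref{cor:AKE} does not extend to all henselian fields with a uniformizer.
\end{Remark}

As for the existential theory in \cite{ADF}, the hypothesis is necessary:

\begin{Proposition}\label{prop:necessary}
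The conclusion of Theorem~\ref{thm:main} implies {\rm (R4)}.
\end{Proposition}

\begin{proof}
Let $F$ be large, and let $u$ be a valuation on an extension $L/F$ which is trivial on $F$ and has residue field $F$.
Extend it to $L(t)$ by $v(\sum_ia_it^i)=\min_i(u(a_i),i)$, with values in the lexicographically ordered group $uL\times\mathbb{Z}$.
The henselization $E$ of $(L(t),v)$ has uniformizer $t$ and residue field $F$.
A universal $\LL(F)$-sentence that holds in $F$ holds in $F((t))$ by largeness.
By the case $C=F$ of Theorem~\ref{thm:main} it holds in $E$, hence in $L$.
\end{proof}

\section{Definable sets}

\noindent
We finally apply Theorem~\ref{thm:local} inside an elementary extension.
In this section $(K,v)$ is any non-trivially valued henselian field that satisfies (S), for example a field of power series or of generalized power series. Definable means definable with parameters.
Recall that, by the implicit function theorem for henselian fields \cite{PZ}, if $V$ is a smooth irreducible $K$-variety, then every non-empty subset of $V(K)$ that is open in the valuation topology is Zariski dense in $V$.

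\begin{Theorem}\label{thm:sets}
Assume {\rm (R4)}.
Let $X\subseteq K^n$ be $\exists\forall$-definable, and let $Z$ be an irreducible component of its Zariski closure.
Then there exist a smooth irreducible $K$-variety $V$, a dominant morphism $\pi\colon V\rightarrow Z$ and a non-empty open set $U\subseteq V(K)$ such that $\pi(U)\subseteq X$.
\end{Theorem}

\begin{proof}
Let $X$ be defined by $\exists y\,\neg\varphi(x,y)$ with $\varphi$ existential.
Since $X\cap Z(K)$ is Zariski dense in $Z$, some elementary extension $(K_1,v)$ of $(K,v)$ contains tuples $a$ and $d$ such that $a$ is a generic point of $Z$ over $K$ and $K_1\models\neg\varphi(a,d)$.
The field $K_1$ satisfies (S).
Applying Theorem~\ref{thm:local} to $K_1$, its subfield $K$ and the tuple $(a,d)$, we get $b=(a,d,c)$ and $\gamma\in vK_1$.

Let $V$ be the smooth part of the locus of $b$ over $K$.
Since $K_1/K$ is separable, $b\in V(K_1)$. The projection $\pi$ to the first $n$ coordinates maps $V$ dominantly to $Z$.
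In $K_1$ there is a ball around a point of $V$ in which all points of $V$ satisfy $\neg\varphi$.
This is a first-order statement with parameters from $K$, so it holds in $K$.
Let $U$ be the intersection of such a ball with $V(K)$.
\end{proof}

\begin{Corollary}\label{cor:finite}
Assume {\rm (R4)}.
An infinite $\exists\forall$-definable subset of $K^n$ is not discrete.
For every $\exists\forall$-formula $\psi(x,z)$, the finite sets among the $\psi(K,c)$ have bounded size.
\end{Corollary}

\begin{proof}
If $X$ is infinite, choose $Z$ of positive dimension in Theorem~\ref{thm:sets}.
Every non-empty open subset of $U$ is Zariski dense in $V$, so $\pi$ is not constant on it.
Since $\pi$ is continuous, no point of $\pi(U)$ is isolated in $X$.

If there were finite sets $\psi(K,c_i)$ of unbounded size, then their ultraproduct would be an infinite discrete $\exists\forall$-definable set in an ultrapower of $(K,v)$.
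This contradicts the first assertion, applied to that ultrapower.
\end{proof}

\begin{Corollary}\label{cor:subfields}
Assume {\rm (R4)}.
Let $K=F((t))$ have characteristic exponent $p$, and let $X\subseteq K$ be infinite and $\exists\forall$-definable.
Then $X$ contains an infinite existentially definable subset, and the field generated by $X$ contains $K^{p^m}$ for some $m$.
In particular, $X\not\subseteq F(t)^h$.
\end{Corollary}

\begin{proof}
The set $\pi(U)$ constructed in Theorem~\ref{thm:sets} is infinite, and it is existentially definable by Remark~\ref{rem:valued}.
By the main theorem of \cite{Anscombe}, which extends \cite{Fehm10}, a subfield of a large field $K$ that is generated by an infinite existentially definable set contains $K^{p^m}$ for some $m$.
The last assertion follows because $F((t))$ is transcendental over $F(t)$.
\end{proof}

\begin{Remark}
With a predicate for $\{t^n:n\in\mathbb{N}\}$, even the existential theory of $\mathbb{F}_q[[t]]$ becomes undecidable \cite{Pheidas}.
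By Corollary~\ref{cor:subfields}, an $\exists\forall$-definition of this set would refute (R4), and with it resolution of singularities.
Our method says nothing about definitions of higher complexity, since Lemma~\ref{lem:specialize} is available only for existential formulas.
We also do not know whether the $\forall\exists$-theory of $\mathbb{F}_q((t))$ is recursively enumerable. By Corollary~\ref{cor:re}, under (R4) this is equivalent to its decidability.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Anscombe}
S.~Anscombe. Existentially generated subfields of large fields. {\em J. Algebra} 517 (2019), 78--94.

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm. Axiomatizing the existential theory of $\mathbb{F}_q((t))$. {\em Algebra Number Theory} 17 (2023), 2013--2032.

\bibitem{AF16}
S.~Anscombe and A.~Fehm. The existential theory of equicharacteristic henselian valued fields. {\em Algebra Number Theory} 10 (2016), 665--683.

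\bibitem{AF24}
S.~Anscombe and A.~Fehm. Universal-existential theories of fields. Preprint, 2024.

\bibitem{AF26}
S.~Anscombe and A.~Fehm. Existential fragments of theories of henselian valued fields. arXiv:2601.17395, 2026.

\bibitem{AK}
S.~Anscombe and J.~Koenigsmann. An existential $\emptyset$-definition of $\mathbb{F}_q[[t]]$ in $\mathbb{F}_q((t))$. {\em J. Symb. Log.} 79 (2014), 1336--1343.

\bibitem{CP}
V.~Cossart and O.~Piltant. Resolution of singularities of arithmetical threefolds. {\em J. Algebra} 529 (2019), 268--535.

\bibitem{DS}
J.~Denef and H.~Schoutens. On the decidability of the existential theory of $\mathbb{F}_p[[t]]$. In {\em Valuation theory and its applications, Vol. II}, Fields Inst. Commun. 33, 2003, 43--60.

\bibitem{Dittmann}
P.~Dittmann. Existential theories of henselian valued fields under a formal smoothness assumption. arXiv:2602.20736, 2026.

\bibitem{Fehm10}
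A.~Fehm. Subfields of ample fields. Rational maps and definability. {\em J. Algebra} 323 (2010), 1738--1744.

\bibitem{Fehm}
A.~Fehm. Existential $\emptyset$-definability of henselian valuation rings. {\em J. Symb. Log.} 80 (2015), 301--307.

\bibitem{Greenberg}
M.~J.~Greenberg. Rational points in Henselian discrete valuation rings. {\em Publ. Math. IH\'ES} 31 (1966), 59--64.

\bibitem{Kuhlmann}
F.-V.~Kuhlmann. Elementary properties of power series fields over finite fields. {\em J. Symb. Log.} 66 (2001), 771--791.

\bibitem{Pheidas}
T.~Pheidas. An undecidability result for power series rings of positive characteristic. {\em Proc. Amer. Math. Soc.} 99 (1987), 364--366.

\bibitem{Pop}
F.~Pop. Embedding problems over large fields. {\em Ann. of Math.} 144 (1996), 1--34.

\bibitem{PZ}
A.~Prestel and M.~Ziegler. Model theoretic methods in the theory of topological fields. {\em J. Reine Angew. Math.} 299/300 (1978), 318--341.

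\end{thebibliography}

\end{document}
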